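\documentclass[reqno,a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\dv}{\operatorname{div}_\gamma}
\newcommand{\sym}{\nabla^{\rm sym}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\XX}{\boldsymbol{X}}
\newcommand{\YY}{\boldsymbol{Y}}

\title{On flows of weakly differentiable vector fields in Wiener spaces:
an elementary approach \`a la Crippa-De Lellis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

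\section{Introduction}

The purpose of this paper is to give a short and elementary proof of the
theorem of Ambrosio and Figalli \cite{AF} on existence and uniqueness of flows
in Wiener spaces. That theorem carries to infinite dimensions the theory of
ODE's with weakly differentiable coefficients developed in \cite{DL},
\cite{A}. Unlike the earlier results, which go back to Cruzeiro \cite{C2}, it
needs no exponential moment of the derivative of the field.

Let $E$ be a separable Banach space, $\g$ a centered non-degenerate Gaussian
measure in $E$, and $\HH\subset E$ its Cameron-Martin space. The notion of
solution is the following one.

\begin{definition}[$L^r$-regular flow]\label{dflow}
A Borel map $\XX:[0,T]\times E\to E$ is an \emph{$L^r$-regular flow} of the
Borel field $\bb:(0,T)\times E\to E$ if:
\begin{itemize}
\item[(i)] for $\g$-a.e.\ $x$, the map $t\mapsto\bb_t(\XX(t,x))$ is Bochner
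integrable in $E$ and
\begin{equation}\label{ode}
\XX(t,x)=x+\int_0^t\bb_\tau(\XX(\tau,x))\,d\tau\qquad\forall t\in[0,T];
\end{equation}
\item[(ii)] $\XX(t,\cdot)_\#\g=u_t\g$ for every $t\in[0,T]$, with
$\sup_t\|u_t\|_{L^r(\g)}<\infty$.
\end{itemize}
\end{definition}

We write $\dv$ and $\sym$ for the Gaussian divergence and the symmetric part
of the derivative along $\HH$. Both are meant in the weak sense
\eqref{weak}, and the second one is measured in the Hilbert-Schmidt norm.
The result to be proved is \cite[Theorem~1.2]{AF}.

\begin{theorem}[Existence and uniqueness of the flow]\label{main}
Let $p,q\in(1,\infty)$, $r:=\max\{p',q'\}$, and let
$\bb:(0,T)\times E\to\HH$ be a Borel field such that:
\begin{itemize}
\item[(i)] $\|\bb_t\|_\HH\in L^1\bigl((0,T);L^p(\g)\bigr)$;
\item[(ii)] $\sym\bb_t$ and $\dv\bb_t$ exist for a.e.\ $t$, and both
$\|\sym\bb_t\|_{HS}$ and $\dv\bb_t$ belong to $L^1\bigl((0,T);L^q(\g)\bigr)$;
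\item[(iii)] $\exp(c[\dv\bb_t]^-)\in L^\infty\bigl((0,T);L^1(\g)\bigr)$ for
some $c\geq rT$.
\end{itemize}
Then $\bb$ has an $L^r$-regular flow $\XX$, and every $L^r$-regular flow
$\tilde\XX$ of $\bb$ satisfies $\tilde\XX(\cdot,x)=\XX(\cdot,x)$ in $[0,T]$
for $\g$-a.e.\ $x$. For all $s\in[1,c/T]$ the flow is $L^s$-regular, with
\begin{equation}\label{bound}
\int_E u_t^s\,d\g\leq K_s:=\operatorname*{ess\,sup}_{\tau\in(0,T)}
\int_E\exp\bigl(sT[\dv\bb_\tau]^-\bigr)\,d\g\qquad\forall t\in[0,T].
\end{equation}
If {\rm (iii)} holds for every $c>0$, the flow is global in time and
$L^s$-regular for every $s\in[1,\infty)$.
\end{theorem}

Let us describe the known proofs. In \cite{AF} a dimension-free commutator
estimate shows that solutions of the continuity equation are renormalized,
and hence unique. A tightness argument produces a measure on the space of
paths, and a disintegration argument shows that this measure comes from a map.
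Commutator estimates are also the basis of \cite{FL} and of the extension to
$BV$ fields in \cite{T}. Ambrosio and Trevisan \cite{AT} estimate the
commutator by semigroup interpolation, in a much more general setting, and
again pass through renormalization and measures on paths.

The closest work to ours is that of Ambrosio, Bru\`e and Trevisan \cite{ABT}.
For fields whose \emph{whole} derivative is in $L^p$ they recover uniqueness,
with quantitative stability, by the method of Crippa and De Lellis \cite{CDL},
which consists in differentiating the logarithm of the distance between two
trajectories. The method needs a Lusin-Lipschitz inequality
\begin{equation}\label{lusin}
\|\bb(x+h)-\bb(x)\|_\HH\leq\|h\|_\HH\bigl(g(x)+g(x+h)\bigr),\qquad g\in L^p(\g).
\end{equation}
In \cite{ABT} this is deduced from a representation formula involving the
square root of the Ornstein-Uhlenbeck generator and from two deep theorems:
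Meyer's inequalities for the Riesz transform and Stein's maximal inequality
for semigroups.

We also differentiate the logarithm, but we do without \eqref{lusin}. The
proof rests on three observations.

First, \emph{one scale at a time is enough}. Suppose that the increments of
length about $\e$ are controlled by a function $g_\e$, bounded in $L^p(\g)$
uniformly in $\e$. The maximum of $n$ such functions has norm $O(n^{1/p})$,
while the logarithm must grow by $n\log 2$ to cross $n$ dyadic scales. Since
$p>1$, no maximal inequality is needed.

Second, \emph{at a fixed scale, integration by parts is enough}. The
explicit identity \eqref{identity} bounds the distance between $\bb$ and its
Ornstein-Uhlenbeck regularization in terms of $\bb$, $\sym\bb$ and $\dv\bb$.
It takes the place of Meyer's inequalities, and it does not involve the
antisymmetric part of the derivative, on which Theorem~\ref{main} makes no
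assumption.

Third, \emph{any smooth approximation is enough}. After a small amount of mass
is discarded, the flow of any smooth field close to $\bb$ obeys \eqref{bound},
whatever the exponential moments of its own divergence. The estimate that
gives uniqueness then shows that the classical flows of such fields form a
Cauchy sequence.

So the proof uses no commutator, no continuity equation and no compactness
argument, and no harmonic analysis is put in their place. Besides the
logarithm of \cite{CDL}, we borrow the following ideas. The comparison of a
field with its regularization at the scale of the increment, and the
log-convexity of the Mehler kernel, are taken from \cite{ABT}.
Differentiation along Gaussian rotations is the device of Maurey and Pisier
\cite{P}, used also in \cite{AF}. The combination of the Jensen and H\"older
inequalities in the density bound is due to Cruzeiro \cite{C1}, see also
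\cite[Theorem~6.1]{AF}. The principle that a fractional power of the logarithm
can be lost in a sum over scales appears in the work of Bresch and Jabin
\cite{BJ}. Finally, \eqref{identity} serves as a substitute for a Korn
inequality; for Gaussian Korn inequalities in $L^2$ see \cite{CDHMM}.

Section~\ref{snot} fixes the notation and contains a routine approximation
lemma. In Section~\ref{scomp} we estimate the distance between two flows, and
in Section~\ref{sflow} we deduce Theorem~\ref{main}. Each of these two sections
uses one estimate for smooth fields in $\R^N$; both estimates are proved in
Section~\ref{sfinite}.

\section{Notation and preliminary results}\label{snot}

Since $\g$ is a probability measure, we may replace both $p$ and $q$ by
$\min\{p,q\}$ in Theorem~\ref{main}. This does not change $r$, so from now on
$$
q=p,\qquad r=p'.
$$
We denote by $|\cdot|$ and $\langle\cdot,\cdot\rangle$ the norm and the scalar
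product of $\HH$, and by $HS$ the space of Hilbert-Schmidt operators in $\HH$.
For maps with values in $\R$, $\HH$ or $HS$, the $L^p(\g)$ norm is written
$\|\cdot\|_p$, and $\|f\|_{L^1L^p}:=\int_0^T\|f_t\|_p\,dt$. We let
$\Lambda\geq1$ be the $L^m$ norm of a standard real Gaussian variable, where
$m:=\max\{p,p'\}\geq2$.

\smallskip
\noindent{\bf Coordinates.} We recall some basic facts from \cite{B}. One can
fix an orthonormal basis $(e_i)$ of $\HH$ whose coordinate functions extend to
continuous linear functionals $x\mapsto x^i$ on $E$. These are independent
standard Gaussians, and they generate the Borel $\sigma$-algebra. The
projection $\pi_Nx:=\sum_{i\leq N}x^ie_i$ is independent of $x-\pi_Nx$; we
identify its range with $\R^N$ and write $\E_N$ for the conditional expectation
given $\pi_N$. A function is \emph{cylindrical} if it has the form
$\psi\circ\pi_N$ with $\psi\in C_b^\infty(\R^N)$. Such functions are dense in
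$L^s(\g)$ for $1\leq s<\infty$.

\smallskip
\noindent{\bf Divergence and symmetric derivative.} For $\cc\in L^p(\g;\HH)$,
the function $\dv\cc$ and the matrix $\sym\cc$ are defined, when they exist,
by requiring for all cylindrical $\phi$ and all $i,j$ that
\begin{equation}\label{weak}
\begin{split}
\int_E\phi\,\dv\cc\,d\g&=-\int_E\langle\cc,\nabla\phi\rangle\,d\g,\\
\int_E\phi\,(\sym\cc)_{ij}\,d\g&=\frac12\int_E
\bigl[\cc^i(x^j\phi-\partial_j\phi)+\cc^j(x^i\phi-\partial_i\phi)\bigr]\,d\g.
\end{split}
\end{equation}
In \cite{AF} assumption (ii) is phrased in terms of a space $LD^q$, whose
elements are such that $\langle\cc,h\rangle$ has a weak derivative along $h$.
The choices $h=e_i\pm e_j$ give the second identity in \eqref{weak}, and this
is all we shall use. Let $V$ be the space of fields with
$$
\|\cc\|_V:=\|\cc\|_p+\|\dv\cc\|_p+\|\sym\cc\|_p<\infty.
$$
The map $\cc\mapsto(\cc,\dv\cc,\sym\cc)$ identifies $V$ with a closed subspace
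of the separable space $L^p(\g;\HH\times\R\times HS)$. For $\bb$ as in
Theorem~\ref{main}, the map $t\mapsto\bb_t\in V$ is weakly measurable by
\eqref{weak}, hence strongly measurable. So (i) and (ii) say that $\bb$ belongs
to $L^1V:=L^1((0,T);V)$. In particular $\dv\bb$ has a version which is Borel in
$(t,x)$, and we fix one.

\smallskip
\noindent{\bf Elementary fields.} We call $\ba:E\to\HH$ \emph{elementary} if,
for some $N$, it is the composition of $\pi_N$ with a map in
$C_b^\infty(\R^N;\R^N)$ and the function
$\sum_{i\leq N}(\partial_i\ba^i-x^i\ba^i)$ is bounded. By integration by parts
this function is $\dv\ba$, and
$(\sym\ba)_{ij}=(\partial_i\ba^j+\partial_j\ba^i)/2$. A time-dependent field
is called elementary if $(0,T)$ splits into finitely many intervals, on each of
which it equals a fixed elementary field. Clearly the same $N$ can be used on
all the intervals.

\begin{lemma}[Density of elementary fields]\label{ldense}
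Elementary fields are dense in $L^1V$.
\end{lemma}
\begin{proof}
Step functions are dense in $L^1V$, so it suffices to approximate a single
$\cc\in V$. Test \eqref{weak} with functions of $x^1,\dots,x^N$. This shows
that $\pi_N\E_N\cc$, as a field in $\R^N$, has divergence $\E_N\dv\cc$ and
symmetric derivative $\pi_N(\E_N\sym\cc)\pi_N$. By martingale convergence these
three objects tend in $L^p$ to $\cc$, $\dv\cc$ and $\sym\cc$. We may therefore
assume that $E=\R^N$.

Next, let $\chi_R:=\chi(\cdot/R)$, with $\chi\in C_c^\infty(\R^N)$ equal to $1$
near the origin. Since
$$
\dv(\chi_R\cc)=\chi_R\dv\cc+\langle\cc,\nabla\chi_R\rangle,\qquad
\sym(\chi_R\cc)=\chi_R\sym\cc+(\cc\otimes\nabla\chi_R)^{\rm sym},
$$
we have $\chi_R\cc\to\cc$ in $V$ as $R\to\infty$. So we may also assume that
$\cc$ has compact support. In $\R^N$, \eqref{weak} says that $\sym\cc$ is the
distributional symmetric gradient and that
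$\dv\cc=\operatorname{tr}\sym\cc-\langle\cc,x\rangle$. As $\g$ is comparable to
Lebesgue measure on compact sets, the usual mollifications of $\cc$ converge to
$\cc$ in $V$. They belong to $C_c^\infty(\R^N;\R^N)$, so they are elementary.
\end{proof}

\noindent{\bf Compression.} Let $\mu$ be a finite Borel measure in $E$. We say
that a Borel map $\XX:[0,T]\times E\to E$ \emph{compresses $\mu$ by at most
$M$} if, for every $t$, the measure $\XX(t,\cdot)_\#\mu$ has a density with
respect to $\g$ of $L^r(\g)$ norm at most $M$. In that case H\"older's
inequality gives, for every Borel $f$,
\begin{equation}\label{holder}
\int_E\int_0^T|f_t(\XX(t,x))|\,dt\,d\mu(x)\leq M\|f\|_{L^1L^p}.
\end{equation}

\section{Comparison of two flows}\label{scomp}

The regularity of the field enters only through the next proposition, proved
in Section~\ref{stwo}. Notice that the function $g_\e$ is allowed to depend on
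the scale.

\begin{proposition}[Two-point estimate at one scale]\label{ptwo}
Let $\ba:E\to\HH$ be elementary and let $\e\in(0,1]$. There is a continuous
$g_\e:E\to[0,\infty)$ with $\|g_\e\|_p\leq4\Lambda\|\ba\|_V$ such that
\begin{equation}\label{two}
\langle\ba(x+h)-\ba(x),h\rangle\leq\e^2\bigl(g_\e(x)+g_\e(x+h)\bigr)
\end{equation}
for all $x\in E$ and all $h\in\HH$ with $|h|\leq\e$.
\end{proposition}

\begin{theorem}[Comparison estimate]\label{tcomp}
Let $\mu$ be a finite Borel measure in $E$. For $i=1,2$, let
$\bb_i:(0,T)\times E\to\HH$ be Borel with $\|\bb_i\|_{L^1L^p}<\infty$. Assume
that $\XX_i$ solves \eqref{ode} with the field $\bb_i$ for $\mu$-a.e.\ $x$, and
that it compresses $\mu$ by at most $M$. Then, for every $\bb\in L^1V$, every
integer $n\geq1$ and every $\delta\in(2^{-n},1]$,
\begin{equation}\label{comp}
\mu\Bigl(\sup_{[0,T]}|\XX_1-\XX_2|\geq\delta\Bigr)\leq
\frac{M}{\log(2^n\delta)}\Bigl(32\Lambda\,n^{1/p}\|\bb\|_{L^1V}
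+2^n\sum_{i=1}^2\|\bb_i-\bb\|_{L^1L^p}\Bigr).
\end{equation}
\end{theorem}
\begin{proof}
The field $\bb$ occurs only in the right hand side, which is continuous in
$L^1V$. By Lemma~\ref{ldense} we can assume that $\bb$ is elementary.

\noindent{\bf Step 1.} (Putting $n$ scales together.) Let $G_t$ be the maximum
of the functions $g_\e$ associated to $\bb_t$ for $\e=1,2^{-1},\dots,2^{1-n}$;
it is piecewise constant in $t$. Since $G_t^p\leq\sum_\e g_\e^p$, we have
\begin{equation}\label{normG}
\|G\|_{L^1L^p}\leq4\Lambda\,n^{1/p}\|\bb\|_{L^1V}.
\end{equation}
If $2^{-n}<|h|\leq1$, one of these scales satisfies $|h|\leq\e<2|h|$, and
\eqref{two} gives
\begin{equation}\label{twoG}
\langle\bb_t(x+h)-\bb_t(x),h\rangle\leq4|h|^2\bigl(G_t(x)+G_t(x+h)\bigr)
\qquad\forall x\in E.
\end{equation}

\noindent{\bf Step 2.} (The logarithm of the distance.) By \eqref{holder}, for
$\mu$-a.e.\ $x$ the velocities of both trajectories are integrable in $\HH$.
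Hence $h(t):=\XX_1(t,x)-\XX_2(t,x)$ is an absolutely continuous curve in $\HH$
with $h(0)=0$. Set $F_i:=4G+2^n|\bb_i-\bb|$. Adding and subtracting $\bb$ and
using \eqref{twoG}, at a.e.\ time such that $2^{-n}<|h(t)|\leq1$ we get
$$
\frac{d}{dt}\log|h(t)|=\frac{\langle\dot h(t),h(t)\rangle}{|h(t)|^2}
\leq\sum_{i=1}^2F_i\bigl(t,\XX_i(t,x)\bigr).
$$
Suppose that $\sup|h|\geq\delta$. Let $t_1$ be the first time when
$|h|=\delta$, and $t_0$ the last time before $t_1$ when $|h|=2^{-n}$.
Integrating over $(t_0,t_1)$ and using $F_i\geq0$, we find
$$
\log(2^n\delta)\leq\sum_{i=1}^2\int_0^TF_i\bigl(t,\XX_i(t,x)\bigr)\,dt.
$$
Now \eqref{comp} follows from Markov's inequality, \eqref{holder} and
\eqref{normG}.
\end{proof}

\section{Uniqueness and existence of the flow}\label{sflow}

In this section we prove Theorem~\ref{main}, and $\bb$ is as in its statement.

\subsection{Uniqueness of the flow}

Given two $L^r$-regular flows of $\bb$, apply \eqref{comp} with $\mu=\g$ and
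$\bb_1=\bb_2=\bb$. For fixed $\delta\in(0,1]$ the right hand side is
$O(n^{1/p-1})$, which tends to $0$ as $n\to\infty$. Since $\delta$ is
arbitrary, the two flows agree in $[0,T]$ for $\g$-a.e.\ $x$.

\subsection{Existence of the flow}

An elementary field is bounded and Lipschitz in $x$, so it has a classical flow
in $[0,T]\times E$. We need the following bound, proved in
Section~\ref{sdens}. The constants $K_s$ are those of \eqref{bound}, so they
depend on $\bb$ and not on $\ba$.

\begin{proposition}[Density bound up to a small loss of mass]\label{pdens}
Let $\YY$ be the flow of an elementary field $\ba:(0,T)\times E\to\HH$. There
is a Borel function $\lambda:E\to[0,1]$ such that:
\begin{itemize}
\item[(a)] for all $t\in[0,T]$ and $s\in(1,c/T]$, the measure
$\YY(t,\cdot)_\#(\lambda\g)$ has a density of $L^s(\g)$ norm at most
$K_s^{1/s}$;
\item[(b)] $\int_E(1-\lambda)\,d\g\leq K_r^{1/r}\|\dv\ba-\dv\bb\|_{L^1L^p}$.
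\end{itemize}
\end{proposition}

By Lemma~\ref{ldense} there are elementary fields $\bb_k\to\bb$ in $L^1V$. Let
$\XX_k$ be their flows and $\lambda_k$ the corresponding weights. Set
$M:=K_r^{1/r}$, which is finite because $c\geq rT$. By (b), $\lambda_k\to1$ in
$L^1(\g)$.

\smallskip
\noindent{\bf Step 1.} (Convergence.) By (a), both $\XX_k$ and $\XX_l$ compress
$\mu:=\lambda_k\lambda_l\g$ by at most $M$. The mass of $\g-\mu$ tends to $0$
as $k,l\to\infty$. So, for $\delta\in(0,1]$ and $2^{-n}<\delta$, \eqref{comp}
yields
$$
\limsup_{k,l\to\infty}\g\Bigl(\sup_{[0,T]}|\XX_k-\XX_l|\geq\delta\Bigr)
\leq\frac{32\Lambda M\,n^{1/p}\|\bb\|_{L^1V}}{\log(2^n\delta)}.
$$
Letting $n\to\infty$, we see that the maps $x\mapsto\XX_k(\cdot,x)-x$, with
values in $C([0,T];\HH)$, form a Cauchy sequence in $\g$-probability. After
passing to a subsequence, there is a Borel map $\XX:[0,T]\times E\to E$ such
that
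\begin{equation}\label{conv}
\sup_{[0,T]}|\XX_k(\cdot,x)-\XX(\cdot,x)|\to0\quad\text{and}\quad
\lambda_k(x)\to1\qquad\text{for $\g$-a.e.\ $x$.}
\end{equation}

\noindent{\bf Step 2.} (Regularity.) For $\phi\in C_b(E)$, $t\in[0,T]$ and
$s\in(1,c/T]$, dominated convergence and (a) give
$$
\Bigl|\int_E\phi(\XX(t,x))\,d\g\Bigr|
=\lim_{k\to\infty}\Bigl|\int_E\phi(\XX_k(t,x))\lambda_k(x)\,d\g\Bigr|
\leq K_s^{1/s}\|\phi\|_{s'}.
$$
By duality, $\XX(t,\cdot)_\#\g$ has a density $u_t$ satisfying \eqref{bound}.
For $s=1$, \eqref{bound} is just $1\leq K_1$. In particular $\XX$ compresses
$\g$ by at most $M$.

\smallskip
\noindent{\bf Step 3.} (The equation.) Set
$I_k(x):=\int_0^T|\bb_k(t,\XX_k(t,x))-\bb(t,\XX(t,x))|\,dt$. For fixed $l$,
the triangle inequality and \eqref{holder} give
$$
\int_E\lambda_kI_k\,d\g\leq M\|\bb_k-\bb_l\|_{L^1L^p}
+\int_E\int_0^T|\bb_l(t,\XX_k)-\bb_l(t,\XX)|\,dt\,d\g
+M\|\bb_l-\bb\|_{L^1L^p}.
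$$
The middle term vanishes as $k\to\infty$, because $\bb_l$ is bounded and
continuous in $x$. Letting then $l\to\infty$, we obtain $\lambda_kI_k\to0$ in
$L^1(\g)$. Along a further subsequence, $I_k\to0$ $\g$-a.e. Together with
\eqref{conv}, this allows us to pass to the limit in the integral equation for
$\XX_k$, for all $t$ at once. Hence $\XX$ satisfies
Definition~\ref{dflow}(i), and it is an $L^r$-regular flow of $\bb$.

\smallskip
Finally, if (iii) holds for every $c>0$, there is no restriction on $T$ or on
$s<\infty$. If $\bb$ is given for all positive times, and satisfies these
assumptions in every bounded interval, the flows in the intervals $[0,T]$,
$T=1,2,\dots$, are consistent by uniqueness and define a global flow. This
proves Theorem~\ref{main}.\qed

\begin{remark}[Stability]{\rm
Let $\tilde\XX$ be an $L^r$-regular flow of another $\HH$-valued field
$\tilde\bb$, and let $\Delta:=\|\tilde\bb-\bb\|_{L^1L^p}$. Choosing
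$n=\lfloor\log_2(1/\Delta)\rfloor$ in \eqref{comp}, we get
$\g(\sup_{[0,T]}|\tilde\XX-\XX|\geq\delta)=O(|\log\Delta|^{-1/r})$ as
$\Delta\to0$, for fixed $\delta$ and $M$. The exponent is $1/r$, instead of $1$
as in \cite{CDL}, because no maximal inequality has been used.}
\end{remark}

\section{Finite-dimensional estimates}\label{sfinite}

It remains to prove Propositions~\ref{pdens} and \ref{ptwo}. Both concern an
elementary field, so all the derivatives below are classical ones in $\R^N$.

\subsection{Bounds on the density}\label{sdens}

\begin{proof}[Proof of Proposition~\ref{pdens}]
The map $\YY_t:=\YY(t,\cdot)$ fixes $x-\pi_Nx$ and acts on $\pi_Nx$ as a
diffeomorphism of $\R^N$. By the change of variables formula and Liouville's
formula for the Jacobian, $(\YY_t)_\#\g=\rho_t\g$ with
$$
\rho_t(\YY_t)=\exp\Bigl(-\int_0^t\dv\ba_\tau(\YY_\tau)\,d\tau\Bigr).
$$
In particular $\rho_t$ is bounded, uniformly in $t$. Set
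$$
D_t:=[\dv\bb_t]^-,\qquad R_t:=|\dv\ba_t-\dv\bb_t|,\qquad
\lambda_t:=\exp\Bigl(-\int_0^tR_\tau(\YY_\tau)\,d\tau\Bigr).
$$
The last integral is finite $\g$-a.e., because $\rho$ is bounded. We have
$(\YY_t)_\#(\lambda_t\g)=v_t\g$ with $v_t\leq\rho_t$, and the inequality
$-\dv\ba-R\leq D$ gives
$$
v_t(\YY_t)=\lambda_t\,\rho_t(\YY_t)\leq
\exp\Bigl(\int_0^tD_\tau(\YY_\tau)\,d\tau\Bigr).
$$
Fix $s\in(1,c/T]$ and let $A:=\sup_{0<t\leq T}\|v_t\|_s<\infty$. We use in turn
Jensen's inequality in $(0,t)$, the bound $\lambda_t\leq\lambda_\tau$ for
$\tau\leq t$, and H\"older's inequality:
\begin{align*}
\int_Ev_t^s\,d\g=\int_Ev_t(\YY_t)^{s-1}\lambda_t\,d\g
&\leq\frac1t\int_0^t\int_Ee^{(s-1)TD_\tau(\YY_\tau)}\lambda_\tau\,d\g\,d\tau\\
&=\frac1t\int_0^t\int_Ee^{(s-1)TD_\tau}v_\tau\,d\g\,d\tau\leq K_s^{1/s'}A.
\end{align*}
Thus $A^s\leq K_s^{1/s'}A$, that is $A\leq K_s^{1/s}$. The same bound holds for
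$v_0=1$. We take $\lambda:=\lambda_T$. Then (a) follows from
$\lambda\leq\lambda_t$, and (b) from
$$
\int_E(1-\lambda)\,d\g=\int_0^T\int_ER_t(\YY_t)\lambda_t\,d\g\,dt
=\int_0^T\int_ER_tv_t\,d\g\,dt\leq K_r^{1/r}\|R\|_{L^1L^p}.
$$
This proves both statements.
\end{proof}

\subsection{Two-point estimate}\label{stwo}

The left hand side of \eqref{two} depends only on $\pi_Nx$ and $\pi_Nh$, and
$|\pi_Nh|\leq|h|$. So in this subsection $E=\HH=\R^N$ and $\g$ is the standard
Gaussian. We abbreviate $S:=\sym\ba$. For $\theta\in[0,1]$ we set
$$
z:=x\cos\theta+y\sin\theta,\qquad w:=-x\sin\theta+y\cos\theta,\qquad
P_\theta f(x):=\int f(z)\,d\g(y).
$$
Thus $P_\theta$ is the Ornstein-Uhlenbeck operator at time $-\log\cos\theta$.
The rotation $(x,y)\mapsto(z,w)$ preserves $\g\otimes\g$, and so
$\|P_\theta f\|_p\leq\|f\|_p$.

We recall that $\|\langle\xi,\cdot\rangle\|_m=\Lambda|\xi|$ for $\xi\in\R^N$,
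where $m=\max\{p,p'\}$. It follows that, for every matrix $B$ and every
$f\in L^p(\g)$,
\begin{equation}\label{gauss}
\Bigl(\int|Bw|^p\,d\g(w)\Bigr)^{1/p}\leq\Lambda\|B\|_{HS},\qquad
\Bigl|\int f(y)\,y\,d\g(y)\Bigr|\leq\Lambda\|f\|_p.
\end{equation}
For the first bound, write $|Bw|^2=\sum_i\langle B_i,w\rangle^2$, with $B_i$
the rows of $B$, and use the triangle inequality in $L^{m/2}(\g)$. For the
second, take the scalar product with a unit vector and use H\"older's
inequality.

\begin{lemma}[Regularization error]\label{lreg}
If $\ba$ is elementary and $\e\in(0,1]$, then
$\|P_\e\ba-\ba\|_p\leq2\Lambda\e\|\ba\|_V$.
\end{lemma}
\begin{proof}
We claim that
\begin{equation}\label{identity}
\frac{d}{d\theta}P_\theta\ba(x)=\int\Bigl[2S(z)w
-\frac{\dv\ba(z)}{\cos\theta}\,y-\tan\theta\,\ba(z)\Bigr]\,d\g(y).
\end{equation}
Indeed, since $dz/d\theta=w$ and $\partial_j\ba^i=2S_{ij}-\partial_i\ba^j$,
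$$
\frac{d}{d\theta}P_\theta\ba^i(x)
=\int\bigl[2(S(z)w)^i-\langle\partial_i\ba(z),w\rangle\bigr]\,d\g(y).
$$
To compute the last term we use the relations $w\cos\theta=y-z\sin\theta$ and
$\dv(\partial_i\ba)=\partial_i\dv\ba+\ba^i$, and twice the integration by parts
formula $\int y^jf(z)\,d\g(y)=\sin\theta\int(\partial_jf)(z)\,d\g(y)$:
\begin{align*}
\cos\theta\int\langle\partial_i\ba(z),w\rangle\,d\g(y)
&=\sin\theta\int\dv(\partial_i\ba)(z)\,d\g(y)\\
&=\int\bigl[y^i\dv\ba(z)+\sin\theta\,\ba^i(z)\bigr]\,d\g(y).
\end{align*}
This proves \eqref{identity}.

We now take $L^p(\g)$ norms in $x$. By Jensen's inequality, the invariance of
$\g\otimes\g$ and \eqref{gauss},
\begin{gather*}
\int\Bigl|\int S(z)w\,d\g(y)\Bigr|^pd\g(x)
\leq\iint|S(z)w|^p\,d\g(w)\,d\g(z)\leq\Lambda^p\|S\|_p^p,\\
\int\Bigl|\int\dv\ba(z)\,y\,d\g(y)\Bigr|^pd\g(x)
\leq\Lambda^p\iint|\dv\ba(z)|^p\,d\g(y)\,d\g(x)=\Lambda^p\|\dv\ba\|_p^p.
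\end{gather*}
Since $\cos\theta\geq1/2$ in $[0,1]$, the norm of \eqref{identity} is at most
$2\Lambda\|S\|_p+2\Lambda\|\dv\ba\|_p+2\|\ba\|_p\leq2\Lambda\|\ba\|_V$. We
conclude by integrating over $\theta\in(0,\e)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ptwo}]
Let $\sigma:=\|S\|_{HS}$ and define
$$
g_\e:=\frac{|P_\e\ba-\ba|}{\e}+2P_\e\sigma.
$$
This function is continuous, and $\|g_\e\|_p\leq4\Lambda\|\ba\|_V$ by
Lemma~\ref{lreg}. Let $|h|\leq\e$. With respect to Lebesgue measure, $P_\e$
has the kernel
$$
k(x,\zeta)=(2\pi\sin^2\e)^{-N/2}
\exp\Bigl(-\frac{|\zeta-x\cos\e|^2}{2\sin^2\e}\Bigr).
$$
The function $\tau\mapsto\log k(x+\tau h,\zeta)$ has second derivative
$-|h|^2\cot^2\e\geq-1$. So in $[0,1]$ it exceeds the larger of its endpoint
values by at most $1/8$. It follows that
$k(x+\tau h,\zeta)\leq2\bigl(k(x,\zeta)+k(x+h,\zeta)\bigr)$ for
$\tau\in[0,1]$. Since $\nabla P_\e\ba=\cos\e\,P_\e\nabla\ba$ and
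$\langle\nabla\ba\,h,h\rangle=\langle Sh,h\rangle\leq\e^2\sigma$, we obtain
$$
\langle P_\e\ba(x+h)-P_\e\ba(x),h\rangle
\leq\e^2\int_0^1P_\e\sigma(x+\tau h)\,d\tau
\leq2\e^2\bigl(P_\e\sigma(x)+P_\e\sigma(x+h)\bigr).
$$
Replacing $P_\e\ba$ by $\ba$ changes the left hand side by at most
$\e|P_\e\ba-\ba|(x)+\e|P_\e\ba-\ba|(x+h)$, and \eqref{two} follows.
\end{proof}

\end{document}
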